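\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tb{\mathbf{\bar 3}}
\def\tr{\mathbf{3}}
\def\on{\mathbf{1}}
\def\O{{\cal O}}

\begin{document}

\title{Family Hierarchy and Calculable Neutrino Mixings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abelian family symmetries are usually thought to determine the large
neutrino mixing angles only up to factors of order one. We show that they
can determine a full column of the mixing matrix. If the lepton doublets
share $SU(3)_L$ multiplets with the fields that break the family symmetry,
the $D$-terms make this column a rational function of anomaly coefficients,
whatever the couplings in the superpotential. We then construct a
Froggatt-Nielsen model in which one neutrino is massless and
$|U_{\alpha1}|^2=(15/22,\,14/165,\,7/30)$, up to corrections of about $0.01$.
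It agrees with the present data, needs no tuning of the 2-3 sub-determinant,
and reproduces the quark and charged lepton hierarchies.
\end{abstract}

\section{Introduction}

Neutrino oscillations are now a precision subject. With the latest JUNO
measurement~\cite{JUNO}, a global fit~\cite{fit} prefers the normal ordering
and gives
\be
\begin{array}{ll}
\sin^2\theta_{12}=0.3033^{+0.0057}_{-0.0056}, &
\sin^2\theta_{13}=0.02212^{+0.00054}_{-0.00055},\\[2mm]
\sin^2\theta_{23}=0.546^{+0.017}_{-0.024}, &
\delta=(194^{+22}_{-20})^\circ ,
\end{array}
\label{data}
\ee
together with $\Delta m^2_{21}/\Delta m^2_{31}\simeq0.0296$.

Ling and Ramond~\cite{LR} showed that two large angles and a small one can be
accommodated in a Froggatt-Nielsen model~\cite{FN} with the neutrino mass
matrix
\be
M_\nu\sim\begin{pmatrix}\lambda^2&\lambda&\lambda\\
\lambda&1&1\\ \lambda&1&1\end{pmatrix},
\ee
where $\lambda$ is the Cabibbo angle. Their model has two limitations. The
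determinant $D_1$ of the 2-3 block has to be small by accident, and the values
of the large angles are not predicted. They tried to fix the atmospheric
angle with a symmetry $P_{23}$ exchanging two lepton doublets, but its effect
cancels between neutrinos and charged leptons.

Cures for the first limitation are known. The sub-determinant is naturally
small if one right-handed neutrino dominates the seesaw~\cite{King}, in models
with two oppositely charged flavons~\cite{AFM}, and with discrete Abelian
symmetries~\cite{GNS}.

The second has been regarded as intrinsic. Nir and Shadmi~\cite{NS} observed
that Abelian symmetries allow a large atmospheric angle but cannot explain a
maximal one. Low~\cite{Low} surveyed the textures that they produce with the
Standard Model gauge group and any number of Higgs singlets, doublets and
triplets. The angles found were zero, maximal between degenerate states, tied
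to free masses, or unconstrained. (Angles tied to masses can be nearly maximal
if the spectrum is quasi-degenerate~\cite{GL}.) Recent studies of Abelian
models accordingly give orders of magnitude, fits, or distributions over the
unknown coefficients~\cite{recent}. Fixed columns of the mixing matrix are
obtained instead from non-Abelian discrete or modular groups~\cite{columns}.

In this paper we remove the second limitation while keeping the family
symmetry Abelian. We embed $SU(2)_L$ in a family-blind $SU(3)_L$, and let the
singlet partners of the lepton doublets act as flavons. The first column of
the mixing matrix then becomes
\be
|U_{e1}|^2=\frac{C_4\,(C_2+C_3)}{(C_1+C_4)(C_1+C_2+C_3)},\qquad
\frac{|U_{\tau1}|^2}{|U_{\mu1}|^2}=\frac{C_2\,(C_1+C_2+C_3)}{C_1C_3},
\label{main}
\ee
where the integers $C_a$ are the mixed anomalies of four $U(1)$ family
symmetries with color. No Yukawa coupling or Majorana mass enters. We know of
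no earlier Abelian model with this property.

Several ingredients are borrowed. Irges, Lavignac and Ramond~\cite{ILR} used
the $D$-terms of several $U(1)$'s to fix ratios of flavon expectation values.
Ib\'a\~nez~\cite{Ibanez} expressed the Weinberg angle through anomaly
coefficients, and eq.~(\ref{main}) does the same for lepton mixing. Multiplets
containing a lepton doublet and a neutral singlet go back to
ref.~\cite{SVS}. Our couplings depend on differences of lepton fields, like
the mass terms postulated by Friedberg and Lee~\cite{FL}. Here that form
follows from gauge invariance, and the weights in the differences are
computed.

Section 2 derives eq.~(\ref{main}) and estimates its corrections. Section 3
gives a model of quarks and leptons that realizes it, and checks the
anomalies. The appendix diagonalizes the neutrino mass matrix.

\section{Large mixing angles from $D$-terms}

We first isolate what goes wrong in the usual setting. Take three doublets
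$L_i$ of definite Abelian charges, in multiplets with no expectation value.
The substitution $L_i\to t_iL_i$, $t_i>0$, turns an allowed superpotential into
another one with the same vacuum. Suppose that one neutrino is massless, and
neglect $m_e$. Let $n$ and $e$ be the null vectors of the neutrino and charged
lepton mass matrices. After the substitution,
\be
|U_{e1}|^2=\frac{\big|\sum_i e_i^*n_i/t_i^2\big|^2}
{\big(\sum_i|e_i|^2/t_i^2\big)\big(\sum_i|n_i|^2/t_i^2\big)} .
\ee
This is a rational function of the $t_i$, so if it is constant near $t_i=1$ it
is constant everywhere. For $t_1\ll t_2\ll t_3$ both vectors approach
coordinate axes. The constant can therefore only be $0$ or $1$.

The argument fails if each doublet shares a gauge multiplet with a field that
has an expectation value. A rescaling then acts on that field too, and its
normalized value is fixed by the $D$-terms.

Consider a supersymmetric theory with gauge group $SU(3)_L\times U(1)_N$ and
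cut-off $M$. On triplets, hypercharge is
$Y=N+{\rm diag}(\frac16,\frac16,-\frac13)$. We introduce
\be
\psi_a\sim(\tb,-\tfrac13),\quad a=1,\dots,4,\qquad\qquad
\omega\sim(\tr,\tfrac13).
\ee
The first two components of $\psi_a$ form a lepton doublet $L_a$, and the third
is neutral. There are four gauged family symmetries $F_a$, with
$F_a(\psi_b)=-\delta_{ab}$ and $F_a(\omega)=0$. Let $C_a>0$ be the sum of the
$F_a$ charges of all color triplets and antitriplets.

As in refs.~\cite{LR,ILR}, we assume that the anomalies are cancelled by the
Green-Schwarz mechanism~\cite{GS}, and that the only Fayet-Iliopoulos term is
the one it induces~\cite{DSW}. This term vanishes on every non-anomalous
combination $\sum_ac_aF_a$, that is, whenever $\sum_ac_aC_a=0$. Hence
$\xi_a=C_av^2$ with a common scale $v$.

We work for now at tree level with a minimal K\"ahler potential. The family
$D$-terms give $\psi_a^\dagger\psi_a=C_av^2$. Those of $SU(3)_L$ and $U(1)_N$
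are the traceless part and the trace of
\be
\omega\omega^\dagger-\sum_a\psi_a^*\psi_a^T .
\ee
This matrix must vanish. Since its first term has rank one, every $\psi_a^*$
is parallel to $\omega$. Up to gauge transformations the solution is unique:
\be
\langle\psi_a\rangle=(0,0,v_a),\quad v_a=\sqrt{C_a}\,v,\qquad
\langle\omega\rangle=(0,0,V),\quad V^2=S_4v^2,
\label{vac}
\ee
where $S_k=C_1+\dots+C_k$. The unbroken group is $SU(2)_L\times U(1)_Y$. The
massive vector multiplets absorb the doublet in $\omega$ and the combination
$\sum_av_aL_a$. The three light doublets thus span the subspace of
$\mathbb C^4$ orthogonal to $\sum_a\sqrt{C_a}\,|a\rangle$, with its standard
metric.

Let the Higgs doublets $H$ also belong to antitriplets, and write
$[\psi_a\psi_bH]$ for the contraction with the antisymmetric tensor. Its part
linear in the lepton doublets is
\be
(v_bL_a-v_aL_b)H=v\sqrt{C_aC_b}\;(w_{ab}\cdot L)\,H,\qquad
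w_{ab}=\frac{|a\rangle}{\sqrt{C_a}}-\frac{|b\rangle}{\sqrt{C_b}} .
\label{w}
\ee
One unknown coefficient multiplies both terms. The \emph{direction} $w_{ab}$ in
flavor space therefore depends on the anomaly coefficients alone.

Suppose now that the lepton masses arise only from the couplings
\be
\begin{gathered}
\tau^c[\psi_1\psi_2H_d],\qquad \mu^c[\psi_2\psi_3H_d],\qquad
e^c[\psi_3\psi_4H_d],\\
\nu^c_1[\psi_2\psi_3H_u],\qquad \nu^c_2[\psi_1\psi_4H_u],
\end{gathered}
\label{ops}
\ee
and from an invertible Majorana matrix for $\nu^c_{1,2}$. Section 3 shows
that holomorphy can enforce this. Apart from the hierarchy
$y_e\ll y_\mu\ll y_\tau$ of the first three couplings, all coefficients are
arbitrary.

In the hierarchical limit, the states $\tau$, $\mu$, $e$ are obtained by
orthogonalizing $w_{12}$, $w_{23}$, $w_{34}$ in this order. Define
\be
z_k=\frac1{S_k}\sum_{a\le k}\sqrt{C_a}\,|a\rangle,\qquad
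d_k=z_k-z_{k+1}.
\ee
Since $z_j\cdot z_k=1/S_{\max(j,k)}$, the vectors $d_1,d_2,d_3$ are orthogonal
to each other and to the absorbed direction $z_4$, and
\be
|d_k|^2=\frac1{S_k}-\frac1{S_{k+1}}=\frac{C_{k+1}}{S_kS_{k+1}} .
\ee
Moreover $d_k$ involves only $|1\rangle,\dots,|k+1\rangle$. So $d_1$ is parallel
to $w_{12}$, and $d_1,d_2$ span the same plane as $w_{12},w_{23}$. The
directions of $\tau,\mu,e$ are therefore $d_1,d_2,d_3$.

After the seesaw, $M_\nu$ is a quadratic form in $w_{23}\cdot L$ and
$w_{14}\cdot L$. The light state orthogonal to $w_{23}$ and $w_{14}$ is
massless. It is the projection onto the light subspace of
\be
n=\sqrt{C_1}\,|1\rangle+\sqrt{C_4}\,|4\rangle .
\ee
For $k=1,\dots,4$ the products $n\cdot z_k$ are $1$, $C_1/S_2$, $C_1/S_3$ and
$(C_1+C_4)/S_4$. Therefore
\be
n\cdot d_1=\frac{C_2}{S_2},\qquad
n\cdot d_2=\frac{C_1C_3}{S_2S_3},\qquad
n\cdot d_3=-\frac{C_4(C_2+C_3)}{S_3S_4}.
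\label{nd}
\ee
We write $x_\alpha=|U_{\alpha1}|^2$ for the flavor content of this state.
Squaring and dividing by $|d_k|^2$ gives
\be
x_\tau:x_\mu:x_e=\frac{C_1C_2}{S_2}:\frac{C_1^2C_3}{S_2S_3}:
\frac{C_4(C_2+C_3)^2}{S_3S_4}.
\label{column}
\ee
The three terms add up to $(C_1+C_4)(C_2+C_3)/S_4$, and eq.~(\ref{main})
follows.

The vector $w_{23}$ has no electron component. If $\nu^c_1$ dominates the
seesaw, this vector is the heaviest neutrino, and in that limit all three
angles are calculable:
\be
\theta_{13}=0,\qquad \cos^2\theta_{12}=x_e,\qquad
\tan^2\theta_{23}=x_\tau/x_\mu .
\ee
For example, $(C_1,C_2,C_3)=(2,1,3)$ gives maximal atmospheric mixing, with no
symmetry exchanging the families. The choice $C_a=(3,2,10,15)$ gives
tri-bimaximal mixing in this limit, and the trimaximal~\cite{TM1} column
$(\frac23,\frac16,\frac16)$ away from it.

In fact every column with positive rational $x_\alpha$ can be reached. Put
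$C_1=1$ and $R=x_\tau/x_\mu$. For rational $0<C_2<R$, the second relation in
(\ref{main}) is solved by $C_3=C_2(1+C_2)/(R-C_2)$. As $C_2\to R$, the ratio
$(C_2+C_3)/S_3$ tends to one, so we can make it exceed $x_e$. The first
relation then gives a positive rational $C_4$, and a common factor makes the
$C_a$ integers.

There are three kinds of corrections to eq.~(\ref{main}). None of them gives
$\nu_1$ a mass in the supersymmetric limit.

\begin{itemize}
\item \emph{Finite charged lepton masses.} In the basis $d_k$ the Yukawa matrix
$Y^{[e]}$ is triangular. In $Y^{[e]\dagger}Y^{[e]}$ the $\mu\tau$ entry is
$\O(y_\mu^2)$ and the entries in the electron row are $\O(y_e^2)$. The residual
rotations are of order $m_\mu^2/m_\tau^2$ and $m_e^2/m_\mu^2$, below one percent.

\item \emph{A general K\"ahler potential.} Gauge singlet flavons that are
neutral under the $F_a$ cannot mix different $\psi_a$. They only rescale whole
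multiplets. After canonical normalization $\psi_a^\dagger\psi_a=C_av^2$ holds
as before, so they have no effect. The first terms that matter are quartic in
the triplets, such as $|\omega\cdot\psi_a|^2/M^2$. They change each $v_a^2$, and
the metric of the doublets, by a relative amount $\O(V^2/M^2)$. The mixing
among $e^c,\mu^c,\tau^c$ also needs two triplets and is no larger. Similar
corrections occur in non-Abelian models~\cite{Kahler}.

\item \emph{Loops.} The superpotential is not renormalized. Running above $V$
again rescales whole multiplets and drops out. What remains are one-loop
thresholds, of order $g^2/16\pi^2$, and the usual running below $V$, of order
$y_\tau^2\ln(V/m_Z)/16\pi^2$.
\end{itemize}

The uncertainty of order one in the usual Abelian models is thus replaced by
one of order $V^2/M^2$.

\section{A model with calculable mixings}

We now build a model of quarks and leptons in which the superpotential
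contains every term allowed by the symmetries, and the lepton couplings are
those of eq.~(\ref{ops}).

\subsection{The symmetries}

The gauge group is $SU(3)_c\times SU(3)_L\times U(1)_N\times U(1)^5$. The fifth
family symmetry $F_\theta$ is broken by an ordinary flavon $\theta$. We write
family charges as vectors, with unit vectors $f_A$, $A=1,2,3,4,\theta$. The
fields are listed in table~\ref{tab}, where
\be
\begin{gathered}
b=\tfrac19(2,3,3,2;4),\qquad r_1=(0,0,3,1;1),\qquad r_2=(0,0,3,1;2),\\
p_1=(1,0,3,1;0),\qquad p_2=(0,1,3,1;0),\qquad p_3=(0,1,2,1;0).
\end{gathered}
\ee
The vectors $t_A$ are given in section~\ref{anom}. There we also find the
anomaly coefficients
\be
C=(C_1,C_2,C_3,C_4;C_\theta)=(1,2,8,3;22).
\label{C}
\ee

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Field & $SU(3)_c\times SU(3)_L\times U(1)_N$ & Family charge & $P$\\
\hline
$\psi_a$ & $(\on,\tb,-\frac13)$ & $-f_a$ & $+$\\
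$\omega$ & $(\on,\tr,\frac13)$ & $0$ & $+$\\
$\theta;\ \phi$ & $(\on,\on,0)$ & $-f_\theta;\ \ 0$ & $+$\\
\hline
$Q_i$ & $(\tr,\tr,0)$ & $b+(3,2,0)_if_\theta$ & $+$\\
$u^c_i$ & $(\tb,\on,-\frac23)$ & $-b+(1,0,-2)_if_\theta$ & $-$\\
$d^c_i$ & $(\tb,\on,\frac13)$ & $-b+(5,4,4)_if_\theta$ & $-$\\
$D^c_i$ & $(\tb,\on,\frac13)$ & $-b-(3,2,0)_if_\theta+p_i$ & $+$\\
\hline
$e^c$ & $(\on,\on,1)$ & $f_3+f_4+8f_\theta$ & $-$\\
$\mu^c$ & $(\on,\on,1)$ & $f_2+f_3+4f_\theta$ & $-$\\
$\tau^c$ & $(\on,\on,1)$ & $f_1+f_2+2f_\theta$ & $-$\\
$\nu^c_1;\ \nu^c_2$ & $(\on,\on,0)$ & $f_2+f_3;\ \ f_1+f_4$ & $-$\\
\hline
$H_u;\ H_u^k$ & $(\on,\tb,\frac23)$ & $2f_\theta;\ \ r_k$ & $-$\\
$H_d;\ H_d^k$ & $(\on,\tb,-\frac13)$ & $-2f_\theta;\ \ 0$ & $-$\\
$h;\ h^k$ & $(\on,\on,-1)$ & $-2f_\theta;\ \ -r_k$ & $-$\\
$s;\ s^k$ & $(\on,\on,0)$ & $2f_\theta;\ \ 0$ & $-$\\
$E_A^\pm$ & $(\on,\on,\pm1)$ & $\frac12f_A\pm t_A$ & $+$\\
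\hline
\end{tabular}
\caption{\label{tab} Chiral superfields, with $a=1,\dots,4$, $i=1,2,3$ and
$k=1,2$.}
\end{table}

We impose three kinds of parities. The first, $P$, is shown in the table. Its
product with the center of $SU(2)_L$ acts on the light fields as matter
parity. Under the second, only $\phi$ and $\nu^c_2$ are odd. Finally, each set
$(H_u^k,H_d^k,h^k,s^k)$ and each pair $E^\pm_A$ is odd under a parity of its own.
We call these last fields spectators. They serve to cancel anomalies, and they
cannot contribute at tree level to operators made of the other fields.

Holomorphy gives a simple rule. Take a product of fields other than
$\psi_a,\omega,\theta,\phi$, with total charge $\sum_An_Af_A$. It can occur in
the superpotential only if all the $n_A$ are non-negative integers. It then
comes with exactly $n_a$ factors of $\psi_a$ and $n_\theta$ factors of
$\theta$, and $U(1)_N$ fixes the number of $\omega$'s. Extra powers of $\phi^2$
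merely redefine the coefficient.

In particular there is no invariant made of $\psi_a,\omega,\theta$ alone. The
superpotential of the symmetry breaking fields is
\be
W=-\tfrac12\epsilon M\phi^2+\frac{\phi^4}{4M}+\dots,
\ee
which has a vacuum at $\langle\phi\rangle^2\simeq\epsilon M^2$. From now on
$\epsilon$ denotes $\langle\phi\rangle^2/M^2$, and we take it to be small. All
the remaining Standard Model singlets are odd under an unbroken parity, so no
term is linear in them. Consequently eq.~(\ref{vac}), together with
$|\theta|^2=C_\theta v^2$, is a supersymmetric vacuum. Setting
$\langle\theta\rangle/M=\lambda=0.22$, we have
\be
v^2=0.0022\,M^2,\qquad V^2=0.031\,M^2 .
\ee
We abbreviate $\zeta_a=\omega\cdot\psi_a/M^2$. Their values lie between $0.008$
and $0.024$.

\subsection{Masses and mixings}

\subsubsection{Higgs and heavy states}

The terms $h\,(\omega\cdot H_u)$ and $s\,(\omega\cdot H_d)$ give masses of order
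$V$ to the third components of $H_u$ and $H_d$. The same happens for the
spectator copies. The product $H_uH_d$ has zero charge, so it cannot be
accompanied by a $\psi_a$, and there is no $\mu$ term in $W$. The K\"ahler
invariant $[H_uH_d\,\omega^\dagger]$ is allowed, and can generate one when
supersymmetry is broken~\cite{GM}.

The spectator doublets get their masses from $[H^k_uH^k_d\psi_a]$, dressed to
total charge $r_k$. The third components of the $Q_i$ pair with the $D^c_j$
through $(Q_i\cdot\psi_a)D^c_j$. That mass matrix is triangular, with diagonal
entries of charge $p_i$, and $P$ forbids mixing between $D^c$ and $d^c$. For the
value of $M$ found below, these doublets and quarks lie between about $10^9$
and $10^{12}$~GeV. The $E^\pm_A$ have masses $M\zeta_a$ and $\lambda M$. The light
charged spectrum is that of the minimal supersymmetric model.

\subsubsection{Quark masses}

The invariants $(Q_i\cdot H_u)u^c_j$ and $(Q_i\cdot H_d)d^c_j$ are charged only
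under $F_\theta$. They give
\be
Y^{[u]}\sim\begin{pmatrix}\lambda^6&\lambda^5&\lambda^3\\
\lambda^5&\lambda^4&\lambda^2\\ \lambda^3&\lambda^2&1\end{pmatrix},\qquad
Y^{[d]}\sim\lambda^2\begin{pmatrix}\lambda^4&\lambda^3&\lambda^3\\
\lambda^3&\lambda^2&\lambda^2\\ \lambda&1&1\end{pmatrix}.
\ee
These are the textures of ref.~\cite{LR}. The quark mass ratios are the same as
there, and $V_{us},V_{cb},V_{ub}\sim\lambda,\lambda^2,\lambda^3$.

An operator of baryon number $B$ has an $F_1$ charge equal to $2B/3$ modulo
integers. Thus $B$ can change only by multiples of three, and the proton is
stable.

\subsubsection{Charged lepton masses}

The $F_a$ charges of each charged singlet select two of the $\psi_a$. With
$H_d$, the product is already neutral under $U(1)_N$, so no $\omega$ appears.
Three antitriplets have a unique invariant, and therefore
\be
W_e=\frac{c_\tau}{M}\,\tau^c[\psi_1\psi_2H_d]
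+\frac{c_\mu\theta^2}{M^3}\,\mu^c[\psi_2\psi_3H_d]
+\frac{c_e\theta^6}{M^7}\,e^c[\psi_3\psi_4H_d]
\ee
to all orders. It follows that
\be
\frac{m_\mu}{m_\tau}\sim\lambda^2,\qquad \frac{m_e}{m_\tau}\sim\lambda^6,\qquad
y_\tau\sim\frac{\sqrt3\,v}{M}\simeq0.08 ,
\ee
so $y_\tau$ is comparable to $y_b\sim\lambda^2$.

Mass terms such as $M\zeta_1\zeta_2\,h\tau^c$ mix these singlets with the third
component of $H_u$, by angles of order $10^{-3}$ or less. That component has no
coupling to $LH_d$, because $H_uH_d$ cannot be accompanied by a $\psi_a$. The
mixing only gives a negligible correction to the kinetic terms of the singlets.

\subsubsection{Neutrino masses}

A direct operator $LLH_uH_u$ is forbidden, since $H_uH_u$ has no $F_a$ charge to
balance that of the $\psi_a$. By $P$, a singlet coupled to $LH_u$ must be
$\nu^c_1$, $\nu^c_2$, $s$ or $\omega\cdot H_d$. The last two have no $F_a$ charge
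and are excluded for the same reason.

The field $s$ does mix with the $\nu^c_i$. However, the negative $F_\theta$
charge of $\omega\cdot H_d$ forbids its Majorana mass and its mixing with the
$\nu^c_i$. Its $F$-term therefore sets $s=0$ at the order relevant to the seesaw.

What remains is
\be
\begin{split}
W_\nu={}&\frac{\theta^2}{M^3}\Big(y_1\,\nu^c_1[\psi_2\psi_3H_u]
+y_2\,\frac{\phi}{M}\,\nu^c_2[\psi_1\psi_4H_u]\Big)\\
&+\frac M2\Big(c_{11}n_1^2+2c_{12}\frac{\phi}{M}\,n_1n_2+c_{22}n_2^2\Big),
\end{split}
\ee
with $n_1=\zeta_2\zeta_3\nu_1^c$ and $n_2=\zeta_1\zeta_4\nu^c_2$. This establishes
the hypothesis (\ref{ops}). Inserting (\ref{C}) into (\ref{main}), we obtain
\be
m_1=0,\qquad
\big(|U_{e1}|^2,|U_{\mu1}|^2,|U_{\tau1}|^2\big)=
\Big(\frac{15}{22},\,\frac{14}{165},\,\frac{7}{30}\Big)
\label{pred}
\ee
for any $y_i$, $c_{ij}$ and $\epsilon$ such that $M_\nu$ has rank two. The
K\"ahler corrections shift each effective $C_a$ by about $3\%$ times an unknown
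coefficient. By eq.~(\ref{main}), this moves the entries by about $0.01$ or less.

To find the other two masses we use (\ref{w}), which turns the first line of
$W_\nu$ into
\be
\frac{\lambda^2M^3}{V^2v}\Big(y_1\,n_1\,w_{23}\cdot L
+\sqrt\epsilon\,y_2\,n_2\,w_{14}\cdot L\Big)H_u .
\ee
The vectors $w_{23}$ and $w_{14}$ are orthogonal, with squared lengths $5/8$ and
$4/3$. In the orthonormal basis that they define, the seesaw gives
\be
M_\nu=m\begin{pmatrix}1&\epsilon\alpha\\ \epsilon\alpha&\epsilon\beta\end{pmatrix},
\qquad
\alpha=-\sqrt{\frac{32}{15}}\,\frac{y_2c_{12}}{y_1c_{22}},\qquad
\beta=\frac{32}{15}\,\frac{y_2^2c_{11}}{y_1^2c_{22}},
\label{block}
\ee
with
\be
m=-\frac58\,\frac{\lambda^4M^5v_u^2}{V^4v^2}\,
\frac{y_1^2c_{22}}{c_{11}c_{22}-\epsilon c_{12}^2},\qquad
|m|\sim700\,\frac{v_u^2}{M}.
\ee
The atmospheric scale then requires $M\sim4\times10^{17}$~GeV, and the
right-handed neutrinos have masses near $10^{10}$~GeV.

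For generic coefficients, $m_2/m_3$ and $\theta_{13}$ are both of order
$\epsilon$. Since $M_\nu$ has rank two, its $\mu\tau$ sub-determinant is
\be
|D_1|=m_2m_3\,|U_{e1}|^2=\O(\epsilon)\,m_3^2 .
\ee
The suppression assumed in ref.~\cite{LR} is thus automatic. Its origin is the
dominance of one right-handed neutrino~\cite{King}, enforced here by a broken
parity in the manner of ref.~\cite{GNS}.

In the standard parametrization, eq.~(\ref{pred}) amounts to two relations:
\be
\sin^2\theta_{12}=1-\frac{15}{22\,c_{13}^2},\qquad
\cos\delta=\frac{\frac{14}{165}-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}
{2s_{12}c_{12}s_{23}c_{23}s_{13}} ,
\ee
where $s_{ij}$ and $c_{ij}$ now denote sines and cosines. With the central values
of $\theta_{13}$ and $\theta_{23}$ in (\ref{data}), they give
\be
\sin^2\theta_{12}=0.303,\qquad \delta=206^\circ\ \ {\rm or}\ \ 154^\circ .
\ee
The solar angle and the first value of $\delta$ are within one standard
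deviation of the fit. The condition $\cos\delta\ge-1$ requires the upper octant,
$\sin^2\theta_{23}\ge0.52$, up to the corrections above. The massless state
implies $\sum m_\nu\simeq0.059$~eV and an effective mass for neutrinoless double
beta decay between $1.4$ and $3.7$~meV.

The atmospheric angle taken alone depends on a phase at order $\epsilon$. The
appendix shows that about a quarter of the range of this phase is compatible
with the data. It also gives a point, with all neutrino couplings between
$0.9$ and $1.3$, that reproduces the three angles, $\delta$ and the mass ratio.

The integers in (\ref{C}) were chosen with the data in view. The content of
eq.~(\ref{pred}) is that, once the charges are given, no continuous parameter of
the superpotential can change it.

\subsection{Anomaly cancellation}
\label{anom}

The anomalies of $SU(3)_c\times SU(3)_L\times U(1)_N$, including the mixed
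gravitational one, vanish. The fields $\psi_4$ and $\omega$ cancel each other,
as do $E_A^+$ and $E_A^-$, and the charged singlets $e^c,\mu^c,\tau^c$ cancel
$h,h^k$. Apart from neutral singlets, what is left is three copies of
$(Q,u^c,d^c,D^c,H_u,H_d,\psi)$. Each copy has three triplets and three
antitriplets of either $SU(3)$. Its coefficients $SU(3)_c^2N$ and $SU(3)_L^2N$ are
both $\frac23-\frac13-\frac13=0$, and its $N$ and $N^3$ traces cancel between the
antiquarks and the antitriplets of $SU(3)_L$.

We turn to the anomalies linear in the family charges. Let
\be
p=\sum_ip_i,\qquad r=\sum_kr_k,\qquad \sigma=f_1+f_2+f_3+f_4,
\ee
so that $9b=2\sigma+f_2+f_3+4f_\theta$. Summing the charges over the triplets and
antitriplets of each $SU(3)$ gives
\begin{align}
A_c&=(9b+15f_\theta)-(3b+f_\theta)-(3b-13f_\theta)-(3b+5f_\theta-p)
=p+22f_\theta,\\
A_L&=(9b+15f_\theta)-\sigma+r=r+\sigma+f_2+f_3+19f_\theta .
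\end{align}
Both equal the vector $C$ of eq.~(\ref{C}). For $A_N={\rm Tr}\,N^2F$, the
contributions of $u^c$, of $d^c$ and $D^c$, of the charged lepton singlets, of the
$\psi_a$, of the Higgs sets and of the $E_A^\pm$ are, in this order,
\be
\begin{split}
A_N={}&-\tfrac43(3b+f_\theta)+\tfrac13(p-6b+8f_\theta)
+(\sigma+f_2+f_3+14f_\theta)\\
&-\tfrac13\sigma+\tfrac13r+(\sigma+f_\theta)
\;=\;\tfrac13(A_c+A_L)=\tfrac23\,C .
\end{split}
\ee
The three vectors are parallel, as the Green-Schwarz mechanism demands, so only
one combination of the five symmetries has such anomalies. Furthermore,
\be
{\rm Tr}\,Y^2F=A_N+\tfrac16A_L=\tfrac56\,C,\qquad {\rm Tr}\,T_3^2F=\tfrac12\,C .
\ee
The relation of ref.~\cite{Ibanez} then gives $\sin^2\theta_W=3/8$ at the
cut-off, as in ref.~\cite{LR}.

The anomalies ${\rm Tr}\,NF_AF_B$ must vanish. Let $T_{AB}$ be the contribution
of all the fields except the $E^\pm_A$. The latter add
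$\sum_A(f_A\otimes t_A+t_A\otimes f_A)$. We therefore define
\be
t_A=-\tfrac12\sum_BT_{AB}f_B ,
\ee
which cancels $T$ and leaves $A_N$ unchanged.

There remain ${\rm Tr}\,F_A$ and ${\rm Tr}\,F_AF_BF_C$, for which the
Green-Schwarz mechanism prescribes rational values. Neutral singlets can always
supply them (compare ref.~\cite{BDS}). One singlet adjusts the linear trace.
Next, four singlets with charges
\be
x+y+z,\qquad x-y-z,\qquad -x+y-z,\qquad -x-y+z
\ee
have zero trace and add $24\,xyz$ to the cubic form. Any rational cubic form is a
finite sum of such products. We make these singlets odd under a spectator
parity. They may stay light, but they affect neither the vacuum nor the mass
matrices.

Only $p$ and $r$ depend on the choice (\ref{C}). The construction goes through
for any integers with $C_1,C_4\ge1$, $C_2,C_3\ge2$, $S_4\ge8$ and
$C_\theta\ge22$. One takes $p=C-22f_\theta$ and
$r=C-\sigma-f_2-f_3-19f_\theta$, and splits them into non-negative integer
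vectors $p_i$, $r_k$, each containing some $f_a$. Larger coefficients make the
exotic states lighter, so in practice only moderate integers are acceptable.

\section{Conclusions}

An Abelian family symmetry can fix the values of lepton mixing parameters, and
not only their orders of magnitude. The doublets need only share gauge
multiplets with the flavons. Gauge invariance then ties the directions of the
Yukawa couplings to expectation values, and the $D$-terms tie these to the
anomaly coefficients.

Our model keeps the quark textures and the Weinberg angle of Ling and Ramond.
It needs no accidental suppression of the sub-determinant, and it replaces two
undetermined large angles by two relations that hold for arbitrary couplings.
It would be ruled out by an inverted ordering, by $\theta_{23}$ well inside the
lower octant, or by maximal CP violation with $\theta_{23}$ near its present
best fit.

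The price is a larger gauge group, a number of spectator fields, and a second
small parameter $\epsilon$. The model is an effective theory. We have not derived
its charges from a string construction, nor studied supersymmetry breaking,
dilaton stabilization, competing vacua, the running of the gauge couplings, or
the cosmology of the spectators.

\section*{Appendix: Eigenvalues and mixing matrix}

Let $\hat a$ and $\hat b$ be the unit vectors along $w_{23}$ and $w_{14}$. From
section 2,
\be
w_{23}\cdot(d_1,d_2,d_3)=\frac{1}{S_2}(-1,1,0),\qquad
w_{14}\cdot(d_1,d_2,d_3)=\Big(|d_1|^2,\,|d_2|^2,\,\frac1{S_3}\Big).
\ee
These signs, those in eq.~(\ref{nd}), and orthonormality fix the three vectors in
the basis $(e,\mu,\tau)$:
\be
\begin{gathered}
\nu_1=(-\sqrt{x_e},\sqrt{x_\mu},\sqrt{x_\tau}),\qquad
\hat a=\frac{(0,\sqrt{x_\tau},-\sqrt{x_\mu})}{\sqrt{1-x_e}},\\
\hat b=\frac{(1-x_e,\sqrt{x_ex_\mu},\sqrt{x_ex_\tau})}{\sqrt{1-x_e}} .
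\end{gathered}
\ee
Put $A=\epsilon\alpha$ and $B=\epsilon\beta$ in eq.~(\ref{block}). The determinant
and trace of $M_\nu^\dagger M_\nu$ give
\be
m_2m_3=|m|^2\,|B-A^2|,\qquad m_2^2+m_3^2=|m|^2\big(1+2|A|^2+|B|^2\big).
\ee
The heaviest state is $\nu_3=\cos\vartheta\,\hat a+e^{i\chi}\sin\vartheta\,\hat b$,
with
\be
\tan2\vartheta=\frac{2\,|A+A^*B|}{1-|B|^2},\qquad \chi=-\arg(A+A^*B),
\ee
and $\nu_2$ is the orthogonal combination of $\hat a$ and $\hat b$. Reading off the
components of $\nu_3$,
\begin{align}
\sin^2\theta_{13}&=(1-x_e)\sin^2\vartheta,\\
\sin^2\theta_{23}\cos^2\theta_{13}&=
\frac{x_\tau\cos^2\vartheta+x_ex_\mu\sin^2\vartheta
+\sqrt{x_ex_\mu x_\tau}\,\sin2\vartheta\cos\chi}{1-x_e}.
\end{align}
For the column (\ref{pred}) and the measured $\theta_{13}$, this is
\be
\sin^2\theta_{23}=0.711+0.190\cos\chi .
\ee
The $2\sigma$ bound $\sin^2\theta_{23}\le0.576$ of ref.~\cite{fit} is met for
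$|\chi-\pi|\lesssim\pi/4$.

As an example, take
\be
\epsilon=\tfrac18,\qquad y_1=y_2=c_{22}=1,\qquad c_{12}=1.22,\qquad c_{11}=0.91 .
\ee
Then $A=-0.2227$ and $B=0.2427$. The eigenvalues are $1.061\,m$ and $0.182\,m$,
with $\sin^2\vartheta=0.0690$ and $\chi=\pi$. The formulas above give
\be
\begin{gathered}
\sin^2\theta_{12}=0.303,\qquad \sin^2\theta_{13}=0.0220,\qquad
\sin^2\theta_{23}=0.522,\\
\delta=180^\circ,\qquad \Delta m^2_{21}/\Delta m^2_{31}=0.0294 ,
\end{gathered}
\ee
each within about one standard deviation of the global fit.

\end{document}
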